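\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{korr}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ha}{\mathcal{H}_\alpha}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\vk}[1]{\boldsymbol{#1}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\mes}{\operatorname{mes}}
\newcommand{\eps}{\varepsilon}

\title{\bf A Short Proof of the Tail Asymptotics for Locally Stationary Chi-square Processes with Trend}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
Liu and Ji found the exact tail asymptotics of the supremum over $(0,1)$ of a locally stationary chi-square process minus a trend. We give a short proof that uses no earlier theorem on exact asymptotics of extremes. The probability is placed between two integrals over time. Regression on a single value of the process controls both integrands, and dominated convergence and Fatou's lemma finish the argument. The proof needs no auxiliary random field, comparison inequality, double sum or discretization. It also shows that the original statement requires a small correction: the formula holds if and only if the times having correlation $-1$ with some other time form a null set.

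\section{Introduction}

Take a uniform sample of size $m$ on $(0,1)$, with empirical distribution function $\widehat G_m$. The goodness-of-fit statistic of D\"umbgen and Wellner \cite{DW} is the supremum over $t\in(0,1)$ of $m\,\mathrm{KL}(\widehat G_m(t),t)-g_\nu(t)$, where $\mathrm{KL}$ is the Kullback--Leibler divergence between Bernoulli laws and
\[
g_\nu(t)=\ell(t)+\nu\ln\bigl(1+\ell^2(t)\bigr),\qquad \ell(t)=\ln\bigl(1-\ln(4t(1-t))\bigr).
\]
For $\nu>3/4$, twice this statistic converges in law to
\[
L^\nu=\sup_{t\in(0,1)}\Bigl(\frac{B^2(t)}{t(1-t)}-2g_\nu(t)\Bigr),
\]
with $B$ a Brownian bridge. Large critical values are therefore governed by the tail of $L^\nu$.

Liu and Ji \cite{LJ} determined this tail in a general setting. Let $X$ be a centered Gaussian process with continuous paths, unit variance and correlation function $r$. Assume that $X$ is locally stationary in the sense of Berman \cite{Be74}, that is,
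\begin{equation}\label{LS}
\lim_{h\to0}\frac{1-r(t,t+h)}{K^2(|h|)}=C(t)\quad\text{uniformly on compact sets},
\end{equation}
where $C>0$ is continuous and $K>0$ is regularly varying at $0$ with index $\alpha/2\in(0,1]$. From independent copies $X_1,\dots,X_n$ of $X$ form
\begin{equation}\label{chi}
\chi^2_{\vk b}(t)=\sum_{i=1}^n b_i^2X_i^2(t),\qquad 1=b_1=\dots=b_k>b_{k+1}\ge\dots\ge b_n>0 .
\end{equation}
The main theorem of \cite{LJ}, Theorem 2.4 there, gives the asymptotics of $\PP(\sup_{(0,1)}(\chi^2_{\vk b}-g)>u)$ for continuous trends $g\ge0$, under conditions at the two endpoints. The purpose of this paper is to give a simpler proof.

The proof in \cite{LJ} follows Piterbarg \cite{Pi94} and writes $\chi_{\vk b}(t)$ as the maximum of a Gaussian field over a sphere. On small cells this field is compared with model fields, whose asymptotics come from the double-sum method. The endpoints are then handled by a Slepian-type inequality and the result for stationary chi-square processes. Later work on weighted suprema \cite{JLR} builds on these results. For compact intervals and power functions $K$, Bai \cite{Bai} treats more general homogeneous functions of $(X_1,\dots,X_n)$, again by double sums.

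A second line of work, for stationary processes, conditions on one high value. It includes Berman's sojourn theory \cite{Be82,Be92}, Albin's theory \cite{Al}, which covers chi processes, and the short proof of Pickands' theorem by Albin and Choi \cite{AC}. These methods need a separate estimate to pass from a sojourn time, or from the maximum over a grid, to the supremum.

Our proof belongs to the second line. For an open set $\XX\subset\R$, a compact set $F$ and $\eps,h>0$, one has
\begin{equation}\label{sandwich}
\int_F\frac{\ind{t\in\XX}}{\eps+\mes(\XX\cap F)}\,dt\ \le\ \ind{\XX\ne\emptyset}\ \le\ \frac1h\int_\R\ind{\XX\cap[t,t+h]\ne\emptyset}\,dt ,
\end{equation}
where $\mes$ is Lebesgue measure. We let $\XX$ be the excursion set, take expectations, and apply Fatou's lemma on the left and dominated convergence on the right. The two resulting constants agree. Every limit is taken at one fixed time $t$, so there are no uniform limit theorems, Riemann sums or grid errors. Dependence between distant times enters only through a bound for two points. The endpoint conditions serve only to supply the dominating function, so compact intervals and all four endpoint scenarios of \cite{LJ} are covered at once.

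The ingredients have known sources. The left side of \eqref{sandwich} is a form of Aldous' harmonic mean formula \cite{Ald}, which Bisewski, Hashorva and Shevchenko \cite{BHS} extended to continuous time and used to represent Pickands' constant. Conditional limits combined with two-point bounds are the basis of \cite{Be82,Al}; see also \cite{DHJ} for chi-square laws. The agreement of the two constants is Berman's formula \cite{Be92,DHPM}, which we reprove by the change of measure used by Dieker and Yakir \cite{DY}. The time change below and the exponential moment of the regression residual also appear, for Gaussian processes and with summation over blocks, in the preprint \cite{Pre}, of which we have seen only excerpts. Our contribution is the use of \eqref{sandwich} to obtain the whole theorem from these ingredients, together with the exact condition for its validity.

That condition is needed because \cite{LJ} assumes only $r(s,t)<1$ for $s\ne t$, whereas $\chi^2_{\vk b}(s)=\chi^2_{\vk b}(t)$ also when $r(s,t)=-1$. Read literally, the statement then has counterexamples (Example \ref{ex}). We prove the formula in every case in which it is true, and disprove it in the remaining ones.

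The paper is organized as follows. Section 2 states the results. Section 3 gives a version for arbitrary intervals and the counterexample. Section 4 contains the proofs. The Appendix lists the textbook facts that we use and proves Berman's formula.

\section{Main Results}

We first fix notation. Put $q(u)=\overleftarrow K(u^{-1/2})$, where $\overleftarrow K(y)=\inf\{h>0:K(h)\ge y\}$. Let $W(x)=\sqrt2B_{\alpha/2}(x)-|x|^\alpha$, $x\in\R$, with $B_{\alpha/2}$ a standard fractional Brownian motion of Hurst index $\alpha/2$. Pickands' constant is
\[
\Ha=\lim_{T\to\infty}\frac{\Ha(T)}T,\qquad \Ha(T)=\EE\sup_{x\in[0,T]}e^{W(x)} .
\]
For an interval $E$ with nonempty interior $E^\circ$, set
\[
G_{\vk b}=\frac{2^{1-k/2}}{\Gamma(k/2)}\prod_{i>k}(1-b_i^2)^{-1/2},\qquad
J_E^g=\int_E C^{1/\alpha}(t)e^{-g(t)/2}\,dt,
\]
and
\[
N_E=\{t\in E^\circ:\ r(s,t)=-1\text{ for some }s\in E^\circ\}.
\]
The formula of Liu and Ji is
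\begin{equation}\label{main}
\PP\Bigl(\sup_{t\in E}\bigl(\chi^2_{\vk b}(t)-g(t)\bigr)>u\Bigr)\sim\Ha G_{\vk b}J_E^g\,\frac{u^{k/2-1}e^{-u/2}}{q(u)},\qquad u\to\infty .
\end{equation}
In both theorems of this section, $X$ is a centered Gaussian process on $E$ with continuous paths and unit variance, it satisfies \eqref{LS} and $r(s,t)<1$ for $s\ne t$, and $g:E\to[0,\infty)$ is continuous.

\begin{theo}\label{compact}
Let $E\subset(0,1)$ be a compact interval. Then \eqref{main} holds if and only if $\mes(N_E)=0$.
\end{theo}

For $E=(0,1)$ define
\[
f(t)=\int_{1/2}^tC^{1/\alpha}(s)\,ds,\qquad \kappa(s,t)=\frac{1-r(s,t)}{K^2(|f(t)-f(s)|)}\quad(s\ne t).
\]
Let $\Delta^{(1)}_{j,d}=f^{-1}([(j-1)d,jd])$ and $\Delta^{(0)}_{j,d}=f^{-1}([-jd,-(j-1)d])$. The conditions at an endpoint $S\in\{0,1\}$ are taken from \cite{LJ}.

\medskip
\noindent{\bf Condition A}$(S)$: Near $S$, the function $g$ tends monotonically to $\infty$.

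\noindent{\bf Condition B}$(S)$: For some $d>0$, $\ \limsup_{j\to\infty}\sup\{\kappa(s,t):s\ne t\in\Delta^{(S)}_{j,d}\}<\infty$.

\noindent{\bf Condition C}$(S)$: The function $C^{1/\alpha}g^{k/2-1}e^{-g/2}/q(g)$ is integrable near $S$.

\noindent{\bf Condition D}$(S)$: $\kappa(s,t)$ is bounded for $s\ne t$ near $S$.

\begin{theo}\label{open}
Let $E=(0,1)$. For each $S\in\{0,1\}$ assume {\bf A}$(S)$, {\bf B}$(S)$ and {\bf C}$(S)$ if $|f(S)|=\infty$, and assume {\bf D}$(S)$ if $|f(S)|<\infty$. Then $J_E^g<\infty$, and \eqref{main} holds if and only if $\mes(N_E)=0$. In particular, it holds whenever $r>-1$.
\end{theo}

\begin{remark}
a) The four combinations of endpoint conditions are scenarios (i)--(iv) of \cite[Theorem 2.4]{LJ}. Two assumptions made there are not needed: that $C$ is infinite at an endpoint, and that $K^2(h)=O(h^2)$ when $\alpha=2$ and $k=1$, which is part of their Condition {\bf B}.

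b) The upper bound in \eqref{main} holds whatever $N_E$ is. For the normalized Brownian bridge and fractional Brownian motion considered in \cite{LJ} one has $r\ge0$, so $N_E$ is empty.
\end{remark}

For the statistic in the Introduction we recover the asymptotics in \cite[Corollary 2.6]{LJ}.

\begin{korr}\label{bridge}
For $\nu>3/4$,
\[
\PP(L^\nu>u)\sim\frac{\sqrt u\,e^{-u/2}}{\sqrt{2\pi}}\int_0^1\frac{e^{-g_\nu(t)}}{t(1-t)}\,dt,\qquad u\to\infty .
\]
\end{korr}

\section{Further Results and Discussions}

Measuring time by $f$ makes $C\equiv1$ and leads to the following setting. Let $I\subset\R$ be an open interval, possibly unbounded. Let $X$ be a centered Gaussian process on $I$ with continuous paths and unit variance, define $\chi^2_{\vk b}$ by \eqref{chi}, and let $g:I\to[0,\infty)$ be continuous. Write
\[
p(u)=\PP(\chi^2_{\vk b}(t)>u),\qquad \varphi(u)=\frac{p(u)}{q(u)},
\]
\[
\XX_u=\{t\in I:\chi^2_{\vk b}(t)-g(t)>u\},\qquad \Pi_F(u)=\PP(\XX_u\cap F\ne\emptyset).
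\]
The function $p$ does not depend on $t$. We assume:

\begin{itemize}
\item[(H1)] For each $t\in I$, $\ 1-r(s,s')\sim K^2(|s-s'|)$ as $s,s'\to t$ with $s\ne s'$.
\item[(H2)] For some $M_0,h_1>0$, $\ 1-r(s,t)\le M_0K^2(|s-t|)$ whenever $s,t\in I$ and $0<|s-t|\le h_1$.
\item[(H3)] Near each infinite end of $I$, $g$ tends monotonically to $\infty$ and $\varphi(g(\cdot))$ is integrable.
\end{itemize}

\begin{theo}\label{general}
Assume {\rm(H1)--(H3)}. Then
\begin{equation}\label{upper}
\limsup_{u\to\infty}\frac{\Pi_I(u)}{\varphi(u)}\le\Ha\int_Ie^{-g(t)/2}\,dt<\infty .
\end{equation}
If $F\subset I$ is compact and $|r(s,t)|<1$ for all distinct $s,t\in F$, then
\begin{equation}\label{lower}
\liminf_{u\to\infty}\frac{\Pi_F(u)}{\varphi(u)}\ge\Ha\int_Fe^{-g(t)/2}\,dt .
\end{equation}
\end{theo}

The next example shows that $\mes(N_E)>0$ can occur under all the hypotheses of \cite{LJ}.

\begin{example}\label{ex}
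Take $n=1$, $g=0$, $\omega=3\pi/2$ and $X(t)=\zeta_1\cos(\omega\sqrt t)+\zeta_2\sin(\omega\sqrt t)$ on $E=(0,1)$, with $\zeta_1,\zeta_2$ independent standard normal variables. Then $r(s,t)=\cos(\omega(\sqrt t-\sqrt s))<1$ for $s\ne t$, and \eqref{LS} holds with $K(h)=h$ and $C(t)=\omega^2/(8t)$. The function $f$ is bounded and $\kappa\le1$, so {\bf D}$(0)$ and {\bf D}$(1)$ hold. Since $\mathcal H_2=1/\sqrt\pi$, $G_{\vk b}=\sqrt{2/\pi}$ and $J_E^g=\omega/\sqrt2$, the right side of \eqref{main} is $\frac32e^{-u/2}$. The left side is at most $\PP(\zeta_1^2+\zeta_2^2>u)=e^{-u/2}$.
\end{example}

In \cite{LJ} the case $r=-1$ is lost where the variance of the sum of the field at points of two disjoint cells is bounded away from $4$. If $r(s,t)=-1$ and the two directions on the sphere are opposite, that variance can equal $4$.

\section{Proofs}

Until Theorem \ref{general} is proved we work in its setting. Put
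\[
Z(t)=(b_1X_1(t),\dots,b_nX_n(t)),\qquad Q(t)=\|Z(t)\|^2=\chi^2_{\vk b}(t),\qquad U(t)=\sum_{i>k}Z_i^2(t),
\]
and write $q$ for $q(u)$. Let $\xi$ be a unit exponential variable independent of $W$. The letter $M$ denotes finite constants, which may depend on the parameter $T$ below but not on $u$, $t$ or $a$. The standard facts (R1), (R2) and (G) are stated in the Appendix.

The first lemma concerns one and two time points. Its first assertion is classical \cite{Zo}.

\begin{lem}\label{points}
{\rm(i)} $p(u)\sim G_{\vk b}u^{k/2-1}e^{-u/2}$ as $u\to\infty$, and $p(u-y)\le Me^yp(u)$ for $u,y\ge0$.

{\rm(ii)} $\PP(U(t)>\eps u\mid Q(t)>u)\to0$ for every $\eps>0$.

{\rm(iii)} If $|r(s,t)|<1$ and $u>0$, then $\PP(Q(s)>u,\,Q(t)>u)\le2p(u)\,p\bigl(u(1-|r(s,t)|)/2\bigr)$.
\end{lem}

\begin{proof}
The variable $Q(t)-U(t)$ is independent of $U=U(t)$ and is chi-square with $k$ degrees of freedom. Its tail satisfies $p_k(u)\sim 2^{1-k/2}u^{k/2-1}e^{-u/2}/\Gamma(k/2)$, so on $[0,\infty)$ it is comparable to $(1+u)^{k/2-1}e^{-u/2}$. Hence
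\begin{equation}\label{shift}
p_k(u-y)\le M(1+y)^{1/2}e^{y/2}p_k(u),\qquad u,y\ge0,
\end{equation}
where the case $y>u$ follows from the case $y=u$. Since $b_i<1$ for $i>k$, we have $\EE[(1+U)^{1/2}e^{U/2}]<\infty$. Dominated convergence gives
\[
\frac{p(u)}{p_k(u)}=\EE\,\frac{p_k(u-U)}{p_k(u)}\longrightarrow\EE e^{U/2}=\prod_{i>k}(1-b_i^2)^{-1/2}.
\]
Thus $p$ is comparable to $p_k$ and also satisfies \eqref{shift}, which proves (i). With the factor $\ind{U>\eps u}$ inserted in the expectation the limit is $0$, which proves (ii).

For (iii) write $r=r(s,t)$ and $Z(s)=rZ(t)+\sqrt{1-r^2}\,Z'$, where $Z'$ is an independent copy of $Z(t)$. By symmetry, the probability is at most $2\PP(Q(s)\ge Q(t)>u)$. On this event the triangle inequality gives $\sqrt{1-r^2}\,\|Z'\|\ge(1-|r|)\|Z(t)\|$, so $\|Z'\|^2>u(1-|r|)/2$. Independence gives the bound.
\end{proof}

\begin{lem}\label{submult}
There is $u_0$ such that $\varphi(u+v)\le M\varphi(u)\varphi(v)$ for all $u,v\ge u_0$.
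\end{lem}

\begin{proof}
The function $\psi(u)=e^{u/2}\varphi(u)\sim G_{\vk b}u^{k/2-1}/q(u)$ is regularly varying, so $\psi(u+v)\le M\psi(\max(u,v))$ for large $u,v$. It remains to show that $\liminf_{u\to\infty}\psi(u)>0$. By (H1) we can fix $s<s'$ with $r(s,s')<1$. Cut $[s,s']$ into $\lceil(s'-s)/q\rceil$ equal pieces. Since $\sqrt{1-r}$ satisfies the triangle inequality, (H2) and (R2) give $0<\sqrt{1-r(s,s')}\le Mu^{-1/2}/q(u)$ for large $u$. As $k\ge1$, the claim follows.
\end{proof}

The next lemma contains all that we need about a window of length comparable to $q$. For $t\in I$ put
\[
\eta_{u,t}(x)=\tfrac12\bigl(Q(t+qx)-g(t+qx)-u\bigr),
\]
so that $t+qx\in\XX_u$ exactly when $\eta_{u,t}(x)>0$.

\begin{lem}\label{window}
Fix $T\ge1$, and let $Q^*(t)=\sup\{Q(s):s\in I,\ |s-t|\le Tq\}$.

{\rm(i)} For all large $u$, simultaneously for all $t\in I$ and $a\ge0$,
\[
\PP\bigl(Q^*(t)>u,\ Q(t)\le u-a\bigr)\le Me^{-a}p(u),\qquad \PP\bigl(Q^*(t)>u\bigr)\le Mp(u).
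\]

{\rm(ii)} Fix $t\in I$ and $c\in\R$. Conditionally on $Q(t)>u+c$, the process $\eta_{u,t}$ converges in law in $C[-T,T]$ to $\frac12(c-g(t))+\xi+W$.
\end{lem}

\begin{proof}
For $|x|\le T$ with $t+qx\in I$ let
\[
\rho(x)=r(t,t+qx),\qquad R(x)=\sqrt u\,\bigl(X(t+qx)-\rho(x)X(t)\bigr).
\]
Define $R_i$ from $X_i$ in the same way and set $\vk R=(b_1R_1,\dots,b_nR_n)$. Then $\vk R$ is independent of $Z(t)$, and
\begin{equation}\label{reg}
Z(t+qx)=\rho(x)Z(t)+u^{-1/2}\vk R(x).
\end{equation}
Moreover $R(0)=0$ and
\begin{equation}\label{incr}
\EE(R(x)-R(y))^2=2u\bigl(1-r(t+qx,t+qy)\bigr)-u(\rho(x)-\rho(y))^2 .
\end{equation}
By (H2) and (R2) this is at most $M|x-y|^{\alpha/2}$ for large $u$, uniformly in $t$. By (G), the variable $V=\sup_x\|\vk R(x)\|\le\sum_i\sup_x|R_i(x)|$ satisfies $\EE e^{4V}\le M$.

(i) If $Q^*(t)>u$, then \eqref{reg} gives $u<\sqrt u\,\|Z(t)\|+V\le\frac12(u+Q(t))+V$, that is, $Q(t)>u-2V$. By independence and Lemma \ref{points}(i), the first probability is at most
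\[
\EE\bigl[p(u-2V);\,2V>a\bigr]\le Mp(u)\,\EE\bigl[e^{2V};\,2V>a\bigr]\le Me^{-a}p(u).
\]
For the second bound take $a=0$ and add $p(u)$.

(ii) Squaring \eqref{reg} gives
\begin{equation}\label{square}
\frac{Q(t+qx)-Q(t)}2=-\frac{1-\rho^2(x)}2\,Q(t)+\rho(x)\frac{\langle Z(t),\vk R(x)\rangle}{\sqrt u}+\frac{\|\vk R(x)\|^2}{2u}.
\end{equation}
The conditioning does not affect $\vk R$. By Lemma \ref{points}(i), $(Q(t)-u-c)/2$ converges in law to $\xi$, so $Q(t)/u\to1$ in probability. By (H1) and (R1), $u(1-\rho(x))\to|x|^\alpha$ uniformly on $[-T,T]$. Hence, uniformly in $x$ and in probability, the first term on the right of \eqref{square} tends to $-|x|^\alpha$. The third is at most $V^2/(2u)$ and tends to $0$.

Since the $R_i$ are independent copies of one Gaussian process,
\[
\frac{\langle Z(t),\vk R\rangle}{\sqrt u}=\sigma\widetilde R,\qquad \sigma^2=\frac1u\sum_{i=1}^nb_i^2Z_i^2(t),
\]
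where $\widetilde R$ has the law of $R$ and is independent of $Z(t)$. We have $Q(t)-U(t)\le u\sigma^2\le Q(t)$, so $\sigma\to1$ in probability by Lemma \ref{points}(ii). The right side of \eqref{incr} tends to $2|x-y|^\alpha$, and (G) gives tightness. Therefore $\widetilde R$ converges in law to $\sqrt2B_{\alpha/2}$, and \eqref{square} converges to $W$, independently of the limit $\xi$. Continuity of $g$ completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{general}]
\emph{Upper bound.} Fix $T\ge1$. The right inequality in \eqref{sandwich}, with $h=Tq$, gives
\begin{equation}\label{slide}
\frac{\Pi_I(u)}{\varphi(u)}\le\frac1T\int_\R w_u(t)\,dt,\qquad w_u(t)=\frac{\PP(\XX_u\cap[t,t+Tq]\ne\emptyset)}{p(u)} .
\end{equation}
If $t\notin\overline I$, then $w_u(t)=0$ for large $u$. If $t\in I$, fix $a\ge0$ and split the event according to whether $Q(t)>u-a$. By Lemma \ref{window}(ii), the part of $w_u(t)$ with $Q(t)>u-a$ tends to
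\[
e^{a/2}\,\PP\Bigl(\xi+\sup_{[0,T]}W>\frac{a+g(t)}2\Bigr)=\EE\min\Bigl(e^{a/2},\ e^{-g(t)/2}\sup_{[0,T]}e^W\Bigr).
\]
The other part is at most $Me^{-a}$, by Lemma \ref{window}(i) and $g\ge0$. Letting $a\to\infty$, we get $w_u(t)\to e^{-g(t)/2}\Ha(T)$.

We now dominate $w_u$, for $u$ large and in particular $Tq\le1$. It vanishes outside $I+[-1,0]$, and $w_u\le M$ by Lemma \ref{window}(i). This suffices except near an infinite end of $I$. There put $\gamma(t)=\min_{[t,t+1]}g$, which equals $g(t)$ near $+\infty$ and $g(t+1)$ near $-\infty$, and let $v=u+\gamma(t)$. Cut $[t,t+Tq(u)]$ into at most $(T+1)q(u)/q(v)$ intervals of length at most $q(v)$. Lemma \ref{window}(i) at level $v$ and Lemma \ref{submult} give
\[
w_u(t)\le M\,\frac{q(u)}{q(v)}\,\frac{p(v)}{p(u)}=M\,\frac{\varphi(u+\gamma(t))}{\varphi(u)}\le M\varphi(\gamma(t)),
\]
which is integrable near that end by (H3). By dominated convergence, $\int_Ie^{-g/2}$ is finite and the integral bound in \eqref{slide} tends to $T^{-1}\Ha(T)\int_Ie^{-g/2}$. Letting $T\to\infty$ proves \eqref{upper}.

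\medskip
\emph{Lower bound.} Let $L=\mes(\XX_u\cap F)/q$ and $\eps>0$. Write $\EE_{u,t}$ for expectation given $t\in\XX_u$. As in the left inequality of \eqref{sandwich},
\begin{equation}\label{harm}
\frac{\Pi_F(u)}{\varphi(u)}\ge\frac1{\varphi(u)}\,\EE\frac L{\eps+L}=\int_F\frac{p(u+g(t))}{p(u)}\ \EE_{u,t}\frac1{\eps+L}\,dt .
\end{equation}
Fix $t\in F$ and $T\ge1$. For large $u$ we have $L\le L_1+L_2$, where
\[
L_1=\int_{-T}^T\ind{\eta_{u,t}(x)>0}\,dx,\qquad L_2=\frac1q\mes\{s\in F:\ |s-t|>Tq,\ Q(s)>u\},
\]
and therefore
\begin{equation}\label{split}
\frac1{\eps+L}\ge\frac1{\eps+L_1}-\frac{L_2}{\eps^2}.
\end{equation}
By Fubini's theorem the zero set of $\xi+W$ is almost surely null, and the functional defining $L_1$ is continuous at such paths. By Lemma \ref{window}(ii) with $c=g(t)$, the variable $L_1$ converges in conditional law to
\[
\int_{-T}^T\ind{\xi+W(x)>0}\,dx\ \le\ \Lambda:=\int_\R\ind{\xi+W(x)>0}\,dx .
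\]

To bound $L_2$, use (H1) to choose $\delta\in(0,h_0]$, with $h_0$ as in (R2), such that $1-|r(s,t)|\ge K^2(|s-t|)/2$ for $0<|s-t|<\delta$. For such $s=t+qx$ with $|x|>T$, (R2) gives $u(1-|r(s,t)|)/2\ge|x|^{\alpha/2}/8$. On the compact set $\{s\in F:|s-t|\ge\delta\}$ we have $1-|r(s,t)|\ge2\beta$ for some $\beta>0$. By Lemma \ref{points}(iii),
\[
\EE_{u,t}L_2\le\frac{2p(u)}{p(u+g(t))}\Bigl(\int_{|x|>T}p\bigl(|x|^{\alpha/2}/8\bigr)\,dx+\mes(F)\,\frac{p(\beta u)}{q(u)}\Bigr).
\]
The first factor tends to $2e^{g(t)/2}$. Since $p$ decays exponentially and $q$ is regularly varying, the bracket tends to $0$ when $u\to\infty$ and then $T\to\infty$. So \eqref{split} yields
\[
\liminf_{u\to\infty}\EE_{u,t}\frac1{\eps+L}\ge\EE\frac1{\eps+\Lambda}.
\]
Apply Fatou's lemma in \eqref{harm} and let $\eps\downarrow0$. Since $\EE[1/\Lambda]=\Ha$ by Lemma \ref{berman}, this proves \eqref{lower}.
\end{proof}

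\begin{proof}[\bf Proof of Theorems \ref{compact} and \ref{open}]
\emph{Time change.} In the compact case let $f$ be any primitive of $C^{1/\alpha}$. In both cases consider $X\circ f^{-1}$ and $g\circ f^{-1}$ on $I=f(E^\circ)$. As $s,s'\to t\in E$, \eqref{LS} and regular variation give
\[
1-r(s,s')\sim C(t)K^2(|s-s'|)\sim K^2(|f(s)-f(s')|).
\]
This proves (H1). By compactness it also gives the bound in (H2) on the image of each compact subinterval of $E$. Nothing more is needed when $E$ is compact.

Let $E=(0,1)$. Near a finite end of $I$ the bound in (H2) is Condition {\bf D}. Near an infinite end, Condition {\bf B} gives it for two points in the same interval $\pm[(j-1)d,jd]$. For points in adjacent intervals, insert the common endpoint and use the triangle inequality for $\sqrt{1-r}$ and the first part of (R2). Thus (H2) holds. Conditions {\bf A} and {\bf C} become (H3) under the substitution $x=f(t)$.

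The time change preserves the supremum and null sets. From now on we use the new time and keep the letters $r,g,Z,Q$. Put $N=f(N_E)$. Then $J_E^g=\int_Ie^{-g/2}$, which is finite by \eqref{upper}, and by Lemma \ref{points}(i) the formula \eqref{main} reads $\Pi_I(u)/\varphi(u)\to\Ha J_E^g$. Note that $N$ is a countable union of compact sets
\begin{equation}\label{pieces}
F=\{t\in A:\ r(s,t)=-1\text{ for some }s\in A'\},
\end{equation}
where $A,A'\subset I$ are disjoint compact intervals with rational endpoints and $r>0$ on $A\times A$.

\medskip
\emph{Sufficiency.} The bound \eqref{lower} applies to every compact $F\subset I\setminus N$. If $\mes(N)=0$, the integral over such an $F$ can be made arbitrarily close to $J_E^g$. Together with \eqref{upper}, this proves \eqref{main}.

\medskip
\emph{Necessity.} If $\mes(N)>0$, some set $F$ in \eqref{pieces} has positive measure. Remove from $I$ one point between $A$ and $A'$, leaving open intervals $I_-$ and $I_+$, and put $m=\max_{A'}g$. By path continuity, almost surely $Q(s)=Q(t)$ for all pairs with $r(s,t)=-1$. So if $\XX_{u+m}$ meets $F$, then $\XX_u$ meets both $I_-$ and $I_+$. Since $\XX_u$ is open, the removed point does not matter, and
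\[
\Pi_I(u)\le\Pi_{I_-}(u)+\Pi_{I_+}(u)-\Pi_F(u+m).
\]
Apply \eqref{upper} to $I_\pm$, and apply \eqref{lower} to $F$, where $0<r<1$ off the diagonal. We obtain
\[
\limsup_{u\to\infty}\frac{\Pi_I(u)}{\varphi(u)}\le\Ha\Bigl(J_E^g-e^{-m/2}\int_Fe^{-g(t)/2}\,dt\Bigr)<\Ha J_E^g .\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{bridge}]
For $X(t)=B(t)/\sqrt{t(1-t)}$ we have $r(s,t)=e^{-|f(t)-f(s)|}$ with $f(t)=\frac12\ln\frac t{1-t}$. So $K^2(h)=h$, $q(u)=1/u$, $C=f'$, $\kappa\le1$ and $N_E=\emptyset$. With $x=f(t)$ we have $\ell(t)=\ln(1+2\ln\cosh x)$, which increases to $\infty$ with $|x|$. Hence $g=2g_\nu$ satisfies Condition {\bf A}. For large $|x|$, the function $g^{1/2}e^{-g/2}$ is comparable to $|x|^{-1}(\ln|x|)^{1/2-2\nu}$, so Condition {\bf C} holds for $\nu>3/4$. Theorem \ref{open} and the known value $\mathcal H_1=1$ give the result.
\end{proof}

\section{Appendix}

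The following two facts come from the uniform convergence theorem, Potter's bounds and asymptotic inversion for regularly varying functions \cite[Theorems 1.5.2, 1.5.6 and 1.5.12]{BGT}.

\begin{itemize}
\item[(R1)] For large $u$ the function $q$ is positive and nonincreasing. It is regularly varying with index $-1/\alpha$, and $uK^2(q(u)x)\to x^\alpha$ uniformly for $x$ in bounded subsets of $(0,\infty)$.
\item[(R2)] There is $h_0>0$ such that $K(h')\le2K(h)$ for $0<h'\le h\le h_0$, and such that, for all large $u$ and $0<q(u)x\le h_0$,
\[
\tfrac12\min(x^{\alpha/2},x^{2\alpha})\le uK^2(q(u)x)\le2\max(x^{\alpha/2},x^{2\alpha}).
\]
\end{itemize}

The next fact combines Dudley's entropy bound and the Borell--TIS inequality \cite[Theorems 1.3.3 and 2.1.1]{AT} with Kolmogorov's tightness criterion \cite[Theorem XIII.1.8]{RY}.

\begin{itemize}
\item[(G)] Fix $c,\beta,T,\lambda>0$. Consider all centered Gaussian processes $R$ with continuous paths, defined on a subinterval of $[-T,T]$ containing $0$, with $R(0)=0$ and $\EE(R(x)-R(y))^2\le c|x-y|^\beta$. Then $\EE\exp(\lambda\sup|R|)$ is bounded over this family. The members defined on all of $[-T,T]$ form a tight family in $C[-T,T]$.
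\end{itemize}

It remains to prove Berman's formula. Recall that $\Lambda=\int_\R\ind{\xi+W(x)>0}\,dx$.

\begin{lem}\label{berman}
As $T\to\infty$, $\Ha(T)/T$ decreases to $\EE[1/\Lambda]\in(0,\infty)$.
\end{lem}

\begin{proof}
By (G), $\Ha(T)$ is finite. Since $W$ is continuous, with the convention $0/0=0$ we have
\[
\Ha(T)=\int_\R e^{-y}\,\PP\Bigl(y+\sup_{[0,T]}W>0\Bigr)dy
=\int_0^T\EE\int_\R\frac{e^{-y}\,\ind{y+W(t)>0}}{\int_0^T\ind{y+W(s)>0}\,ds}\,dy\,dt .
\]
The substitution $z=y+W(t)$ turns the inner integral into an average over a unit exponential variable:
\[
\Ha(T)=\int_0^T\EE\,\frac{e^{W(t)}}{\int_0^T\ind{\xi+W(s)-W(t)>0}\,ds}\,dt .
\]
Under the probability measure $e^{W(t)}d\PP$, the Gaussian process $W$ keeps its covariance, and its mean at $s$ becomes $-|s|^\alpha+\operatorname{Cov}(W(s),W(t))=|t|^\alpha-|s-t|^\alpha$. So $W(t+\cdot)-W(t)$ has the original law of $W$. Putting $t=\theta T$, we get
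\[
\frac{\Ha(T)}T=\int_0^1\EE\biggl[\Bigl(\int_{-\theta T}^{(1-\theta)T}\ind{\xi+W(x)>0}\,dx\Bigr)^{-1}\biggr]d\theta .
\]
The expression in square brackets decreases to $1/\Lambda$ as $T\to\infty$, so dominated convergence gives the finite limit $\EE[1/\Lambda]$. This limit is positive because
\[
\EE\Lambda=\int_\R\EE\min(1,e^{W(x)})\,dx\le\int_\R\EE e^{W(x)/2}\,dx=\int_\R e^{-|x|^\alpha/4}\,dx<\infty .\qedhere
\]
\end{proof}

\end{document}
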